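\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tf}{\widetilde f}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newenvironment{proof}{\par\noindent{\it Proof:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Uniform bounds for rotation sets in higher genus and the failure of a theorem of J.~Kwapisz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kwapisz proved that every rational polygon is the rotation set of a torus homeomorphism. We show that the analogous statement is false on every closed oriented surface of genus $g\ge2$. Among the images of any given convex body under $GL(2g,\Z)$, only finitely many modulo $Sp(2g,\Z)$ are rotation sets, even approximately. Hence there are open sets of convex bodies, containing rational polytopes with the origin in their interior, in which no body is the convex hull of a rotation set. We also determine the symmetrized convex hulls of small full-dimensional rotation sets up to a factor that depends only on the genus: they are the cross-polytopes spanned by multiples of a symplectic basis.
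\end{abstract}

\section{Introduction and main results}

This paper is about which sets occur as rotation sets of surface homeomorphisms. On the circle the corresponding question is trivial: a lift of an orientation preserving homeomorphism has a single rotation number, and rigid rotations realize every value. On the torus the rotation set is a compact convex subset of the plane \cite{MZ}, and the basic realization result is the following \cite{Kw1}.

\begin{description}
\item[{Theorem [Kwapisz]}] Every convex polygon with rational vertices is the rotation set of a torus homeomorphism isotopic to the identity.
\end{description}

In particular, rotation sets are dense among the compact convex subsets of the plane. Non-polygonal examples appear in \cite{Kw2,BCH}, and some shapes with interior are excluded in \cite{LT}. To ask the same question in higher genus we need some terminology.

\medskip
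{\bf Basic notation and some definitions:}

\begin{enumerate}
\item $S$ is a closed oriented surface of genus $g\ge2$ with a hyperbolic metric, $D$ is its universal cover and $\Gamma$ is the deck group. The intersection number is written $a\cdot b$. A {\it symplectic basis} is a basis of $H_1(S,\Z)$ that can be grouped into $g$ mutually orthogonal pairs, each with intersection number $\pm1$. We fix one and identify $H_1(S,\R)$ with $\R^{2g}$, with coordinates $(x_1,y_1,\dots,x_g,y_g)$.

\item A {\it class} is an element of $H^1(S,\R)$, seen as a linear form on $\R^{2g}$ or as a homomorphism $\Gamma\to\R$. The dual of a closed curve $\beta$ is the integer class $\beta^*(a)=\beta\cdot a$. We put $\beta^*\cdot\delta^*=\beta\cdot\delta$, so that $x_i\cdot y_i=1$.

\item A {\it primitive} of a class $v$ is a locally bounded function $u:D\to\R$ with $u(\gamma z)=u(z)+v(\gamma)$ for all $\gamma\in\Gamma$. Two primitives of $v$ differ by a bounded function.

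\item Throughout, $f$ is a homeomorphism of $S$ isotopic to the identity, and $\tf$ is its lift that commutes with $\Gamma$. The {\it rotation set} $\rho(f)$ consists of the vectors $a\in\R^{2g}$ for which there are $z_k\in D$ and $N_k\to\infty$ such that
$$\frac{u(\tf^{N_k}z_k)-u(z_k)}{N_k}\longrightarrow v(a)$$
for every class $v$ with primitive $u$. It is compact, it contains $0$, and it need not be convex. See \cite{Po,Le}.

\item A {\it convex body} is a compact convex set with interior. For a compact set $P$ we put $P^\pm=\conv(P\cup-P)$. Two sets are {\it $L$-comparable} if each is contained in $L$ times the other. We write $K(f)=\rho(f)^\pm$. Its support function is the seminorm
\begin{equation}\label{width}
w(v)=\max_{a\in\rho(f)}|v(a)|=\limsup_{N\to\infty}\frac1N\sup_{z\in D}\big|u(\tf^Nz)-u(z)\big|.
\end{equation}
\end{enumerate}

The higher genus form of the problem solved by Kwapisz is this: {\it is every polytope with rational vertices and with the origin in its interior a rotation set?}

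Much is known about the structure of $\rho(f)$. Addas-Zanata and Jacoia \cite{AJ} gave a condition under which it has interior, and extended the uniform bounds of \cite{AZ} to that setting. Lellouch \cite{Le} showed that two ergodic measures whose rotation vectors have nonzero intersection number force further rotation vectors. Alonso, Brum and Passeggi \cite{ABP} proved that the rotation set of a generic homeomorphism is a finite union of convex sets. The closest work to ours is that of Garc\'ia-Sassi, Guih\'eneuf and Lessa \cite{GGL}, who split the ergodic rotation set into mutually orthogonal pieces associated with geodesic laminations and subsurfaces. This constrains the subspaces spanned by the pieces, but gives no such constraint when one piece spans $\R^{2g}$. To our knowledge, no rational polytope with the origin in its interior had been excluded.

Our main result says that the answer is negative for almost all integral linear images of any given polytope.

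\begin{theorem}\label{finite}
Let $P\subset\R^{2g}$ be a convex body and let $L\ge1$. The matrices $A\in GL(2g,\Z)$ such that $AP^\pm$ is $L$-comparable to $K(f)$ for some $f$ lie in finitely many cosets $Sp(2g,\Z)A$. In particular, this holds for the matrices such that $AP$ is a rotation set, or the convex hull of one.
\end{theorem}

{\bf Remarks:}
\begin{itemize}
\item Homeomorphisms of $S$ induce all of $Sp(2g,\Z)$ on homology \cite{FM}, so the property in the theorem depends only on the coset. For the torus there are two cosets. For $g\ge2$ there are infinitely many.
\item The theorem comes from a bound on intersection numbers, (\ref{bound}) below, which is uniform over all homeomorphisms. No differentiability or modulus of continuity is assumed.
\end{itemize}

For small rotation sets we can solve the realization problem up to a bounded factor.

\begin{theorem}\label{small}
There is a constant $C_g$, depending only on $g$, with the following properties.
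\begin{enumerate}
\item[(a)] Suppose that $K(f)$ has interior and that there are $2g$ linearly independent integer classes with $w(v)<1/(3g-2)$. Then there are a symplectic basis $e_1,\dots,e_{2g}$ and numbers $t_i>0$ such that $K(f)$ is $C_g$-comparable to $\conv\{\pm t_ie_i\}$.
\item[(b)] For every symplectic basis and all rational $t_i>0$, the polytope $\conv\{\pm t_ie_i\}$ is the convex hull of the rotation set of a $C^\infty$ diffeomorphism.
\item[(c)] For every convex body $P=-P$ and every sufficiently large $r$, some $K(f)$ is $C_g$-comparable to $rP$.
\end{enumerate}
\end{theorem}

{\bf Remarks:}
\begin{itemize}
\item The smallness hypothesis in (a) holds when $\rho(f)$ lies in the open cube of half-side $1/(3g-2)$.
\item It cannot be dropped. By theorem \ref{finite} and (b), there are symmetric bodies that are not $C_g^2$-comparable to any of the polytopes in (a), and (c) applies to them. So the possible shapes depend on the scale.
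\end{itemize}

Let $A_k\in GL(2g,\Z)$ be the map that replaces $x_2$ by $x_2-kx_1$ and fixes the other coordinates.

\begin{corollary}\label{kwapisz}
Let $P$ be a convex body with the origin in its interior. For every large $k$, the body $A_kP$ has a Hausdorff neighborhood that contains the convex hull of no rotation set. In particular, for each $g\ge2$ there are rational polytopes with the origin in their interior that are not rotation sets. For $g=2$ one such polytope is
$$P_0=\Big\{|x_1+x_2|\le\tfrac1{100},\quad |y_1+y_2|\le\tfrac1{100},\quad |x_2|\le1,\quad |y_2|\le1\Big\}.$$
\end{corollary}

We do not decide exactly which rational polytopes are rotation sets, nor whether each one has a dilate that is.

Section 2 contains the lemma on which everything rests and explains the argument for $P_0$. Section 3 begins with auxiliary results and then proves the three statements in order.

\section{A barrier lemma and some ideas on the proofs}

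The uniform bounds of Addas-Zanata \cite{AZ} come from a barrier: a connected set of bounded width that separates the plane, assembled from arcs of stable and unstable manifolds. An orbit that moves too far drags the barrier across a distant translate, and this crossing yields a forbidden periodic orbit. We take two ideas from that proof. An orbit cannot travel without making barriers cross, and new barriers can be assembled from pieces of old ones. Our barriers will be level curves of primitives.

A {\it line} is a lift to $D$ of an essential (not null-homotopic) simple closed curve. It has two endpoints at infinity and two closed sides. Two lines have the same endpoints or no common endpoint. The first case occurs only for lifts of isotopic curves, and never for two different lifts of one curve.

Let $\lambda,\lambda'$ be disjoint lines with no common endpoint. A point is {\it behind $\lambda$} if it is in the closed side of $\lambda$ that does not contain $\lambda'$. It is {\it beyond $\lambda'$} if it is in the closed side of $\lambda'$ that does not contain $\lambda$.

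\begin{lemma}\label{barrier}
If $z$ is behind $\lambda$ and $\tf^nz$ is beyond $\lambda'$, then $\tf^n(\lambda)$ meets $\lambda'$.
\end{lemma}

\begin{proof}
Let $B$ and $B'$ be these two sides. Their arcs at infinity are disjoint. Since $\tf$ moves points a bounded distance, $\tf^n(B)$ has the same arc at infinity as $B$.

Suppose that $\tf^n(\lambda)$ misses $\lambda'$. Its endpoints are outside the arc of $B'$, so it misses $B'$. The connected set $B'$ then avoids the boundary of $\tf^n(B)$, and it is not contained in $\tf^n(B)$. So these two sets are disjoint. But both contain $\tf^nz$.
\end{proof}

Here is how the lemma excludes $P_0$. The classes $v_1=x_1+x_2$ and $v_2=y_1+y_2$ are small on $P_0$. So each is dual to a family of curves that orbits cross slowly, when crossings are counted with signs. Lemma \ref{barrier} allows us to choose geodesics that are crossed slowly even without signs. Any curve assembled from pieces of these geodesics is then crossed slowly as well. Its dual is small on $P_0$ and must lie in $\Z v_1+\Z v_2$, where all intersection numbers are even. But two of the assembled curves have intersection number $\pm1$.

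In theorem \ref{finite} there may be no small class, and orbits may cross every curve many times in each step. Lemma \ref{barrier} still controls the oscillation of the signed count along the geodesic that follows an orbit. This gives a notion of size for paths under which orbits have bounded speed. If loops of bounded size did not span the homology, we could assemble a slowly crossed barrier. So they do span it, and a finite cover turns this into a bound for the intersection form.

Some other ingredients have well-known sources. Orbits are followed by geodesics in \cite{GGL}. The alternative between short loops and a curve that is hard to cross is in the spirit of the wide annulus lemma of \cite{Bo}. Fundamental cycles give short homology bases in \cite{EW}, and lemma \ref{cycles} is a form of Bouchet's principal unimodularity \cite{Bou}.

\section{Proofs}

\subsection{Auxiliary results}

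Below, $O(1)$ and the word ``bounded'' refer to bounds that may depend on $f$ and on the curves chosen, but not on the point $z$ or the time $N$.

\begin{lemma}\label{average}
If $w(v)<W$, then $v$ has a smooth primitive $u$ with $|u\circ\tf-u|<W$. If $u$ is constant on each of the lines $\lambda,\lambda'$ of lemma \ref{barrier}, then under the hypothesis of that lemma
\begin{equation}\label{drag}
|u(\lambda)-u(\lambda')|<nW.
\end{equation}
\end{lemma}

\begin{proof}
Take a continuous primitive $u_0$ and put $u=\frac1N\sum_{j=0}^{N-1}u_0\circ\tf^j$. Then $u\circ\tf-u=\frac1N(u_0\circ\tf^N-u_0)$. By (\ref{width}), its supremum norm is less than $W$ for large $N$. This persists when $u$ is replaced by a uniformly close smooth primitive. For (\ref{drag}), evaluate $u$ at a point of $\lambda$ that $\tf^n$ sends into $\lambda'$.
\end{proof}

When $v$ is an integer class, $u$ induces a map $S\to\R/\Z$. We call the preimage of a regular value a {\it level}. It is a finite union of disjoint simple closed curves whose sum, suitably oriented, is dual to $v$. Recall that a family of disjoint essential simple closed curves contains at most $3g-3$ isotopy classes \cite{FM}.

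A {\it track} of $(z,N)$ is a geodesic segment whose endpoints are within distance $1$ of $z$ and $\tf^Nz$, in general position with respect to the closed geodesics under consideration. Fix finitely many essential simple closed curves. Each of their lifts stays within a uniform distance of the geodesic with the same endpoints, and boundedly many lifts meet any ball of a given radius. Therefore:

\begin{itemize}
\item[$(*)$] With a bounded number of exceptions, a lift separates $z$ from $\tf^Nz$ if and only if its geodesic crosses the track.
\end{itemize}

Let $Z$ be a finite graph embedded in a closed oriented surface, and let $T$ be a spanning forest, that is, a maximal subgraph without cycles. Each edge outside $T$ closes a unique simple cycle, its {\it fundamental cycle}. These cycles generate $H_1(Z,\Z)$.

\begin{lemma}\label{cycles}
Every principal minor of the intersection matrix of the fundamental cycles is $0$ or $1$. In particular, its entries are $0$ or $\pm1$.
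\end{lemma}

\begin{proof}
A set of fundamental cycles is a basis for the homology of a regular neighborhood of the union of $T$ and the corresponding edges. The intersection form of a compact oriented surface is the sum of a zero form and standard symplectic planes, so its determinant is $0$ or $1$. The minors of order two are the squares of the entries.
\end{proof}

The next lemma deals with classes that are small on the rotation set.

\begin{lemma}\label{slow}
Let $v$ be an integer class and $n\ge1$ an integer, with $w(v)<\frac1{(3g-2)n}$. There is a union $c$ of disjoint simple closed geodesics such that $v$ is a linear combination of the duals of its components, and every track of $(z,N)$ crosses the lifts of $c$ at most $(6g-6)N/n+O(1)$ times.
\end{lemma}

\begin{proof}
Put $M=3g-2$ and take $u$ from lemma \ref{average} with $W=1/(Mn)$. By Sard's theorem there are $M$ equally spaced regular values in $\R/\Z$. Their levels are disjoint, so together they contain at most $M-1$ isotopy classes of essential curves. Hence there is a level each of whose essential components is isotopic to a component of another level. Let $c$ be the union of the geodesics isotopic to these essential components.

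Let $\gamma$ be one of these components and $\gamma'$ an isotopic curve in another level. To count separations, assign each lift of $\gamma$ to one of its two sides. We claim that for $1\le k\le n$ at most two lifts of $\gamma$ separate $z$ from $\tf^kz$.

Suppose that $\lambda_1,\lambda_2,\lambda_3$ do, in this order. The lift $\lambda_2'$ of $\gamma'$ with the same endpoints as $\lambda_2$ lies between $\lambda_1$ and $\lambda_3$. So $z$ is behind $\lambda_1$ and $\tf^kz$ is beyond $\lambda_2'$. By (\ref{drag}), $|u(\lambda_1)-u(\lambda_2')|<1/M$. This is impossible for lifts of different levels, and the claim follows.

Thus at most $2\lceil N/n\rceil$ lifts of $\gamma$ separate $z$ from $\tf^Nz$. Apply $(*)$ and sum over the at most $3g-3$ components of $c$.
\end{proof}

Let $\beta$ be a simple closed curve contained in a finite union $Z$ of closed geodesics. The signed count of crossings with the lifts of $\beta$ gives a primitive of $\beta^*$. So, by (\ref{width}):
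\begin{equation}\label{assemble}
\text{if tracks cross the lifts of $Z$ at most $\eta N+O(1)$ times, then } w(\beta^*)\le\eta.
\end{equation}

The following lemma replaces lemma \ref{slow} for classes that need not be small. We use the maximum norm on $\R^{2g}$.

\begin{lemma}\label{tracks}
Let $v_1,\dots,v_{2g}$ be a basis of $H^1(S,\Z)$ with $w(v_i)<R$, where $R\ge1$. There are a graph $G\subset S$ whose complementary components are disks, with preimage $\widetilde G\subset D$, and a continuous map $J:\widetilde G\to\R^{2g}$ such that:
\begin{enumerate}
\item $J(\gamma z)=J(z)+(v_1(\gamma),\dots,v_{2g}(\gamma))$ for all $\gamma\in\Gamma$;
\item for every integer $n\ge1$ and every $(z,N)$, some path in $\widetilde G$ with endpoints at bounded distance from $z$ and $\tf^Nz$ is a concatenation of at most $8gN/n+O(1)$ paths, each with $J$-image of diameter at most $2nR$.
\end{enumerate}
\end{lemma}

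\begin{proof}
We first treat one class $v=v_i$. Take $u$ from lemma \ref{average} with $W=R$, and add a constant so that the integers are regular values. Consider the level of $0\in\R/\Z$, and let $c_i$ be the union of the geodesics isotopic to its essential components. Call the lifts of $c_i$ {\it walls}, and the components of their complement {\it regions}.

To each wall corresponds a finite family of parallel lines in $u^{-1}(\Z)$ with the same endpoints. For a region $\Omega$ and a wall in its boundary, select the member of this family that is outermost on the side of $\Omega$. The lines selected for $\Omega$ bound one component of the complement of all the lines in $u^{-1}(\Z)$. (To see this, isotope each family of parallel curves into a thin collar of its geodesic.)

In that component $u^{-1}(\Z)$ consists of a locally finite family of disjoint circles of bounded diameter. After removing the closed disks they bound we are left with a connected set. On it $u$ takes values in an interval $(j,j+1)$ with $j\in\Z$. Put $I_i(\Omega)=j$. Then $I_i(\gamma\Omega)=I_i(\Omega)+v(\gamma)$, and $u$ equals $j$ or $j+1$ on each line selected for $\Omega$.

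Suppose that a track of $(z,N)$ enters the regions $\Omega_1,\Omega_2,\dots$ in this order. Let $\lambda_k$ be the line selected for $\Omega_k$ at the wall through which the track enters. These lines are disjoint and have no common endpoints. Let $B_k$ be the closed side of $\lambda_k$ that corresponds to the direction of the track, so $B_1\supset B_2\supset\cdots$.

By $(*)$, apart from boundedly many initial and final indices, $z\notin B_k$ and $\tf^Nz\in B_k$. For the remaining indices let $\tau_k\in[1,N]$ be the first time at which the orbit of $z$ is in $B_k$. This sequence is nondecreasing. If $j<k$, the orbit is behind $\lambda_j$ at time $\tau_j-1$ and beyond $\lambda_k$ at time $\tau_k$. So (\ref{drag}) gives
\begin{equation}\label{lip}
|I_i(\Omega_j)-I_i(\Omega_k)|\le(\tau_k-\tau_j+1)R+1\le(\tau_k-\tau_j+2)R.
\end{equation}

Now add finitely many closed geodesics to $c_1\cup\dots\cup c_{2g}$ so that the union is a graph whose complementary components are disks. Let $G$ be the dual graph. Each vertex of $\widetilde G$ lies in one region for each $i$, which defines $J=(I_1,\dots,I_{2g})$ on the vertices. Extend $J$ linearly on the edges. This gives item 1.

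A track determines an edge path in $\widetilde G$ that visits the same regions in the same order. Fix $i$ and group the indices $k$ by the value of $\lceil\tau_k/n\rceil$. There are at most $N/n+1$ groups. By (\ref{lip}), $I_i$ oscillates by at most $2nR$ on the part of the path that corresponds to one group.

Consecutive groups are joined by one edge. On it $I_i$ changes monotonically by at most $(\Delta+2)R$, where $\Delta=\tau_{k+1}-\tau_k$. Cut this edge into at most $\Delta/(2n)+2$ pieces on which $I_i$ changes by at most $2nR$. The numbers $\Delta$ add up to at most $N$, and the excluded indices need $O(1)$ further pieces. In all we have at most $4N/n+O(1)$ pieces. The common refinement for the $2g$ values of $i$ proves item 2.
\end{proof}

All paths in graphs are understood to be piecewise linear. Any finite number of them become edge paths after a subdivision. Subpaths may be traversed in either direction.

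\begin{lemma}\label{union}
The homology of the union of the images of paths $\alpha_1,\dots,\alpha_p$ in a graph is generated by closed concatenations of subpaths that use each $\alpha_i$ at most once.
\end{lemma}

\begin{proof}
Every closed path in the union is a concatenation of subpaths. Suppose that two of them belong to $\alpha_i$, running from parameter $a$ to $b$ and from $a'$ to $b'$. Replace them by the subpaths from $a$ to $b'$ and from $a'$ to $b$. This does not change the chain, and it splits the closed path into two closed paths with fewer pieces. Conclude by induction.
\end{proof}

\subsection{Proof of theorem 1}

We will prove the following uniform bound. Let $R\ge1$ be an integer and let $v_1,\dots,v_{2g}$ be a basis of $H^1(S,\Z)$. Assume that
\begin{equation}\label{hyp}
w(v_i)<R\ \text{ for all $i$},\qquad w(v)\ge1/R\ \text{ for all integer classes } v\ne0.
\end{equation}
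Then, for a constant that does not depend on $f$ or on the basis,
\begin{equation}\label{bound}
|v_i\cdot v_j|\le C(g,R).
\end{equation}

This implies the theorem. Indeed, suppose that $AP^\pm$ is $L$-comparable to $K(f)$, and let $v_1,\dots,v_{2g}$ be the coordinates of $A^{-1}$. The support function of $P^\pm$ is a norm, so (\ref{hyp}) holds for some $R$ that depends only on $P$ and $L$. By (\ref{bound}), the integer matrix $(v_i\cdot v_j)$ has finitely many possible values. Two matrices $A,A'$ give the same value exactly when $A'A^{-1}\in Sp(2g,\Z)$.

Assume (\ref{hyp}) and take $G$ and $J$ from lemma \ref{tracks}. The {\it size} of a path in $G$ is the diameter of the $J$-image of any lift. An {\it $s$-path} is a path of size at most $s$. Size does not increase under passing to a subpath and is subadditive under concatenation. A closed $s$-path $\alpha$ satisfies $|v_i(\alpha)|\le s$ for all $i$. Let $U(s)\subset\R^{2g}$ be the subspace spanned by the closed $s$-paths.

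\begin{fact}\label{span}
We have $U(s)=\R^{2g}$ for some $s$ bounded in terms of $g$ and $R$.
\end{fact}

\begin{proof}
Put $n=17gR$. The spaces $U(s)$ increase with $s$. So among the numbers $2nR(4g+4)^j$, with $0\le j\le2g$, there is an $s$ such that $U(s)=U((4g+4)s)$. Call this space $U$. Then:
\begin{equation}\label{gap}
\text{every closed concatenation of at most $4g+4$ $s$-paths has its homology class in $U$.}
\end{equation}
Suppose that $U\ne\R^{2g}$. We will assemble a barrier that is crossed too slowly.

\smallskip
{\it Step 1. There are a subgraph $E$ and a subspace $U'$, on which the intersection form is degenerate, such that for every $s$-path $\chi$ the homologies of $E$ and of $E\cup\chi$ both have image $U'$ in $\R^{2g}$.}

Let $Y$ be the union of at most $2g$ closed $s$-paths that span $U$. If the form is degenerate on $U$, take $E=Y$ and $U'=U$. The assertion follows from lemma \ref{union} and (\ref{gap}).

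Otherwise $U$ has even dimension, possibly zero. Among the closed paths whose class is not in $U$, choose one, $\alpha$, that is a concatenation of the least possible number $\ell$ of $s$-paths. By (\ref{gap}), $\ell>4g+4$. Take $E=Y\cup\alpha$ and $U'=U+\R[\alpha]$. The form is degenerate on $U'$, because its dimension is odd.

By lemma \ref{union} and (\ref{gap}), it is enough to consider a closed path $\alpha'\sigma$, where $\alpha'$ is a subpath of $\alpha$ and $\sigma$ is a concatenation of at most $2g+1$ $s$-paths. We may assume that $\alpha'$ has the orientation of $\alpha$. Let $\alpha''$ be the rest of the loop $\alpha$.

The classes of $\alpha'\sigma$ and $\sigma^{-1}\alpha''$ add up to $[\alpha]$. Together these two closed paths consist of at most $\ell+2+2(2g+1)<2\ell$ $s$-paths. So one of them has fewer than $\ell$ pieces, and its class is in $U$. Hence both classes are in $U'$.

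\smallskip
{\it Step 2. The barrier.}

Take a closed regular neighborhood of $E$ in $S$ that meets $G$ only in $E$ and in short initial segments of the edges leaving $E$. The radical of the intersection form of a compact surface is spanned by its boundary curves. Since the form is degenerate on $U'$, some boundary curve $\delta$ is not null-homologous in $S$. It is disjoint from $E$, so the nonzero integer class $\delta^*$ vanishes on $U'$. Let $E_1$ be the component of $E$ whose neighborhood has $\delta$ in its boundary.

We claim that every $s$-path $\chi$ has signed crossing number at most $2$ with $\delta$, in absolute value. Consider first a path that avoids $E_1$, except perhaps at one endpoint. After crossing $\delta$ inwards it is in one of the short segments, and it can leave only through the same point. So its signed crossing number is $0$ or $\pm1$.

If $\chi$ meets $E_1$, close up the part between its first and last visits with a path in $E_1$. We get a loop in $E\cup\chi$. Its class is in $U'$, so this part contributes zero. The initial and final parts contribute at most $1$ each, which proves the claim.

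The signed count of crossings with the lifts of $\delta$ gives a primitive of $\delta^*$. Since $s\ge2nR$, lemma \ref{tracks} shows that it changes by at most $16gN/n+O(1)$ between $z$ and $\tf^Nz$. Hence $w(\delta^*)\le16g/n<1/R$, contrary to (\ref{hyp}).
\end{proof}

Let $\alpha_1,\dots,\alpha_{2g}$ be closed $s$-paths whose classes form a basis of $\R^{2g}$. They may cross themselves and each other any number of times. We pass to a finite cover in which they become simple.

Put $m=\lfloor s\rfloor+1$. Let $q:\widehat S\to S$ be the regular cover with group $H_1(S,\Z/m\Z)$, of degree $d=m^{2g}$. Suppose that a lift of $\alpha_j$ passes twice through a point of $\widehat S$. On the closed subpath between the two passages, each $v_i$ takes a value that is divisible by $m$ and at most $s$ in absolute value. So this subpath is null-homologous in $S$, and in particular it is not all of $\alpha_j$. Deleting it changes neither the class of $\alpha_j$ nor the values of $J$ on the remaining part.

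After finitely many deletions, the graph $Z=q^{-1}(\alpha_1\cup\dots\cup\alpha_{2g})$ is a union of $p=2gd$ simple arcs. Each has size at most $s$, where the size of a path in $Z$ is that of its projection.

\begin{fact}\label{forest}
The graph $Z$ has a spanning forest whose fundamental cycles have size bounded in terms of $p$ and $s$.
\end{fact}

\begin{proof}
Let $Z_k$ be the union of the first $k$ arcs. Choose spanning forests $T_k$ of $Z_k$ with $T_k\subset T_{k+1}$. Let $s_k$ be the largest size of a simple path in $T_k$, so $s_1\le s$.

The forest $T_k$ has at most $k$ components, and a simple path in $T_{k+1}$ meets each of them in a connected set. So such a path consists of at most $k$ simple paths in $T_k$ and at most $k+1$ subarcs of the new arc. Hence $s_{k+1}\le ks_k+(k+1)s$. A fundamental cycle for $T_p$ has size at most $s_p+s$.
\end{proof}

Choose fundamental cycles $\beta_1,\dots,\beta_r$ that form a basis of the image of $H_1(Z,\R)$ in $H_1(\widehat S,\R)$, and let $Q$ be their intersection matrix. We have $r\le2+d(2g-2)$. By lemma \ref{cycles}, $Q$ belongs to a finite set that depends only on $g$ and $d$.

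The class $v_i$ is dual to a real combination of the $\alpha_j$. So $q^*v_i$ is dual to the same combination of their full preimages, which is a cycle in $Z$. Write $q^*v_i=\sum_k\xi_{ik}\beta_k^*$, and regard $\xi_i$ as a row vector. The entries of $\xi_iQ$ are the numbers $q^*v_i(\beta_l)$, which are bounded by fact \ref{forest}. Finally,
$$d\,(v_i\cdot v_j)=q^*v_i\cdot q^*v_j=\xi_iQ\,\xi_j^{T}.$$
Since $Q$ is skew-symmetric, the right side depends only on the vectors $\xi_iQ$ and $\xi_jQ$, and bilinearly so. It is therefore bounded in terms of $g$ and $R$. This proves (\ref{bound}) and the theorem. \hfill$\Box$

\subsection{Proof of theorem 2}

{\it Part (a).} Here $w$ is a norm. Let $\mu_1\le\dots\le\mu_{2g}<1/(3g-2)$ be its successive minima on $H^1(S,\Z)$, attained at independent classes $v_1,\dots,v_{2g}$. Apply lemma \ref{slow} to $v_k$ with the largest admissible $n$, which is at least $1/(2(3g-2)\mu_k)$. We get a union of geodesics $c_k$ that tracks cross at most $36g^2\mu_kN+O(1)$ times.

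Put $Z_k=c_1\cup\dots\cup c_k$ and choose increasing spanning forests of these graphs. The fundamental cycles of $Z_k$ are also fundamental cycles of $Z_{2g}$, and their duals span a space that contains $v_1,\dots,v_k$. So we can choose independent classes $b_1,\dots,b_{2g}$, with $b_k$ dual to a fundamental cycle of $Z_k$. By (\ref{assemble}),
$$w(b_k)\le72g^3\mu_k.$$
By lemma \ref{cycles}, all principal minors of $(b_j\cdot b_k)$ are $0$ or $1$. The full determinant is not zero, so it is $1$, and the $b_k$ form a basis of $H^1(S,\Z)$.

We now make this basis symplectic. Let $l$ be the least index with $b_1\cdot b_l\ne0$. After a change of sign, $b_1\cdot b_l=1$. For $j\ne1,l$ put
$$b_j'=b_j-(b_j\cdot b_l)\,b_1+(b_j\cdot b_1)\,b_l .$$
These classes are orthogonal to $b_1$ and $b_l$. The coefficients are $0$ or $\pm1$, and the last one vanishes if $j<l$. So $w(b_j')\le3\cdot72g^3\mu_j$.

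The principal minor of the $b_j'$ for a set of indices equals that of the $b_j$ for the same set together with $1$ and $l$. Hence we can repeat the procedure with the $b_j'$. In the end we get a symplectic basis $u_1,\dots,u_{2g}$ of $H^1(S,\Z)$ with
$$t_k:=w(u_k)\le C\mu_k,\qquad C=3^g\cdot72g^3.$$

Let $B=\{w\le1\}$ and $X=\conv\{\pm u_k/t_k\}\subset B$. Minkowski's second theorem \cite{Ca} states that $\mu_1\cdots\mu_{2g}\vol B\le2^{2g}$. Since $\vol X=2^{2g}/((2g)!\,t_1\cdots t_{2g})$, we get $\vol B\le C'\vol X$ with $C'=(2g)!\,C^{2g}$.

Let $v=\sum_k\theta_ku_k/t_k$ belong to $B$. Replacing the vertices $\pm u_k/t_k$ of $X$ by $\pm v$ gives a subset of $B$ of volume $|\theta_k|\vol X$. So $|\theta_k|\le C'$ for every $k$, and $B\subset2gC'X$. Taking polars,
$$K(f)\subset\{a:\ |u_k(a)|\le t_k\text{ for all }k\}\subset2gC'K(f).$$
The basis $(e_k)$ dual to $(u_k)$ is symplectic, and the box in the middle is $2g$-comparable to $\conv\{\pm t_ke_k\}$. This proves (a).

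\medskip
{\it Part (b).} After conjugating by a diffeomorphism, we may assume that the basis is the standard one. Write $S$ as a connected sum of $g$ tori. There are smooth maps $p_j:S\to\R^2/\Z^2$, inducing $(x_j,y_j)$ on homology, and disjoint open sets $O_j\subset S$ with the following properties. The map $p_j$ is constant on $O_i$ for $i\ne j$, and it identifies $O_j$ with a neighborhood of the union of a horizontal and a vertical circle.

Let $a$ range over the four vertices $\pm t_ie_i$ that lie in the $(x_j,y_j)$-plane. They are rational, so the curves $\tau\mapsto(z_a+\tau a,\tau)$ in $\R^2/\Z^2\times\R/\Z$ are closed. For generic points $z_a$ near the crossing of the two circles, these curves are disjoint and lie in $O_j\times\R/\Z$.

Choose smooth functions $\varphi_a$ with values in $[0,1]$, equal to $1$ on the respective curves, with disjoint compact supports in $O_j\times\R/\Z$. Do this for each $j$. Let $f$ be the time-one map of the time-periodic vector field $\sum_a\varphi_a\,a$ on $S$.

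Read through $(p_1,\dots,p_g)$, the velocity always lies in $\conv\{\pm t_ie_i\}$. So $\rho(f)$ lies in this polytope. The chosen curves give periodic orbits that realize all its vertices.

\medskip
{\it Part (c).} Take a centered cross-polytope of maximal volume in $P$. As in part (a), $P$ is contained in $2g$ times this cross-polytope. A small perturbation gives primitive integer vectors $a_1,\dots,a_{2g}$ and numbers $t_j>0$ such that $P$ is $3g$-comparable to $\conv\{\pm t_ja_j\}$.

Represent the $a_j$ by simple closed curves in general position \cite{FM}, and fix thin annuli around them. Put $N_j=\lfloor rt_j\rfloor$. Let $h_j$ be supported in the $j$-th annulus and rotate each of its circles. Choose the number of turns to vanish near the boundary and to have range $[-N_j,N_j]$. Put $f=h_1\circ\dots\circ h_{2g}$.

The homological displacement of any point under $f$ is $\sum_j\theta_ja_j$, with $|\theta_j|\le N_j$, up to an error that is bounded independently of $r$. A point of the $j$-th annulus that lies outside the others and makes $\pm N_j$ turns is fixed, with rotation vector $\pm N_ja_j$. So for large $r$, the set $K(f)$ is $3g$-comparable to $\conv\{\pm rt_ja_j\}$, and hence $9g^2$-comparable to $rP$. \hfill$\Box$

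\subsection{Proof of corollary 3}

Among the coordinates of $A_k^{-1}$ are $x_2+kx_1$ and $y_1$, whose intersection number is $k$. So the matrices $A_k$ lie in different cosets. By theorem \ref{finite}, for large $k$ no $K(f)$ is $2$-comparable to $A_kP^\pm$.

The origin is interior to $A_kP$, so every convex body close enough to $A_kP$ is $2$-comparable to it, and the same then holds for the symmetrizations. This proves the first assertion. If $P$ is a rational polytope, so is $A_kP$.

Now let $g=2$ and suppose that $\conv\rho(f)=P_0$. Put $v_1=x_1+x_2$ and $v_2=y_1+y_2$, so that $v_1\cdot v_2=2$. The classes $v_1,v_2,x_2,y_2$ form a basis of $H^1(S,\Z)$, and $P_0$ is a box in these coordinates. Hence $w(v_1)=w(v_2)=1/100$, while $w(v)\ge1$ for every integer class outside $\Z v_1+\Z v_2$.

Lemma \ref{slow} applies to $v_1$ and $v_2$ with $n=24$. It gives unions of geodesics $c_1$ and $c_2$ such that tracks cross $c_1\cup c_2$ at most $N/2+O(1)$ times. By (\ref{assemble}), the dual of each fundamental cycle of $c_1\cup c_2$ has $w\le1/2$, so it lies in $\Z v_1+\Z v_2$.

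The intersection numbers of these cycles are therefore even, and by lemma \ref{cycles} they all vanish. But the duals of these cycles span a space containing $v_1$ and $v_2$, and $v_1\cdot v_2\ne0$. This contradiction completes the proof. \hfill$\Box$

\end{document}
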